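\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hf}{\tfrac12}

\keywords{Hexagonal lattice, defect, inverse scattering at a fixed energy}
\title[Defects in the hexagonal lattice]{Determination of defects in the hexagonal lattice from the S-matrix of one energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt
\maketitle

\begin{abstract}
Ando, Isozaki and Morioka recovered the convex hull of a family of polygonal holes in the hexagonal lattice from the S-matrix of one energy. We prove that the holes themselves are determined, whatever their number and sizes, if the energy is transcendental and the distance between any two holes is at least the sum of their diameters. This includes all disjoint families of vacancies and broken bonds. Under a stronger separation, any admissible energy other than $\pm1/\sqrt3$ suffices. For defects of arbitrary shape, an admissible energy determines the convex hull if and only if it differs from $\pm1/\sqrt3$.
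\end{abstract}

\section{Introduction}

\subsection{Obstacles in the continuous model}
A smooth obstacle in ${\bf R}^d$ with connected exterior is determined by its scattering amplitude at one energy \cite{KK}. The proof continues the equality of two waves from infinity up to the boundary of the obstacle, along an arbitrary path in the exterior. The enclosure method \cite{Ik} uses exponentially growing solutions instead, and produces the convex hull.

\subsection{Defects in the hexagonal lattice}
On a lattice, unique continuation does not follow arbitrary paths. In general it stops at the convex hull of the perturbation. Ando, Isozaki and Morioka \cite{AIM18} showed that the S-matrix $S(\lambda)$ of a locally perturbed lattice is equivalent to a Dirichlet-to-Neumann map, and developed an enclosure method for the hexagonal lattice. Their final result \cite[Theorem 7.11]{AIM18} concerns a defect made of finitely many disjoint convex polygons. It states that the convex hull of the defect is computed from $S(\lambda)$, provided $\lambda$ avoids the eigenvalues of two auxiliary Dirichlet problems. The number, positions and shapes of the polygons inside the hull are left undetermined.

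We ask what $S(\lambda)$ says about the inside of the hull, and what remains true for defects of other shapes.

\subsection{Main results}
Call $\lambda\in(-1,1)\setminus\{0,\pm1/3\}$ \emph{admissible} if it is not an eigenvalue of the perturbed Laplacian. These are the energies at which $S(\lambda)$ is defined in \cite{AIM18}. We impose no condition on Dirichlet eigenvalues.

\begin{itemize}
\item Theorem \ref{ThGeneric} treats families of convex polygons such that
$$d(P,P')\geq\diam P+\diam P'\qquad(P\neq P').$$
Within this class, $S(\lambda)$ at one transcendental energy determines every polygon. There is no bound on their number or sizes. For vacancies and broken bonds the condition only says that they are disjoint.

\item Theorem \ref{ThDistant} gives the same conclusion at every admissible $\lambda\neq\pm1/\sqrt3$, for at most $N$ polygons of total perimeter at most $p$ and mutual distances greater than $5(p+6N^2)$. For equally distant pieces of arbitrary shape, it determines the convex hull of each piece.

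\item Theorem \ref{ThHull} determines the convex hull of an \emph{arbitrary} finite defect at every admissible $\lambda\neq\pm1/\sqrt3$. It also shows that no defect is transparent at any admissible energy. In \cite[Theorem 7.7]{AIM18}, transparency was excluded for almost all energies and for defects containing a convex polygon.

\item Theorem \ref{ThExamples} shows that the energies $\pm1/\sqrt3$ must be excluded in Theorem \ref{ThHull}. It also shows that, with no assumption on its shape, a defect is not determined even up to isomorphism by the S-matrices of all energies.
\end{itemize}

We do not decide whether all families of disjoint convex polygons are determined without further separation. Our argument needs many disjoint paths from infinity to the defect, and three large polygons can enclose a region which only a few such paths enter. We also make no claim about convex polygons at $\lambda=\pm1/\sqrt3$; our counterexample at these energies is not polygonal.

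\subsection{Plan of the paper}
In \S2 we fix coordinates and turn the equality of two S-matrices into a statement about finitely supported functions. Arbitrary defects are studied in \S3. In \S4 we determine polygons at a transcendental energy, and \S5 deals with distant defects at a prescribed energy.

\subsection{Related works}
The closest later result is that of Bl{\aa}sten, Exner, Isozaki, Lassas and Lu \cite{BEILL}, based on \cite{BILL}. It determines the graph from the S-matrices of all energies, assuming that both graphs satisfy the Two-Points Condition: every set of at least two interior vertices has two elements, each of which is its unique nearest point to some boundary vertex. The hexagonal examples in \cite{BILL} are obtained by removing parallel edges. We do not use this condition. Passing from one transcendental energy to all energies is elementary, so the substance of Theorem \ref{ThGeneric} is the class of defects it covers. For coefficient problems on lattices whose graph structure is preserved, see \cite{AIM18}, \cite{ABE}.

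The probing waves of \S3 are those of \cite[\S\S6, 7]{AIM18}. First arrivals, used in \S4, are also the starting point of \cite{BILL}. The link between minors and disjoint paths is due to Lindstr\"om \cite{Li} and Gessel--Viennot \cite{GV}; see \cite{CIM}, \cite{Fo} for its role in planar networks. Our construction of the paths adapts Thurston's height functions \cite{Th}. In \S5 we use the Wronskian argument of Brownawell--Masser \cite{BM} and Voloch \cite{Vo}, and division by the equation of the Fermi curve as in \cite{SV}. Non-uniqueness caused by a symmetry, as in Theorem \ref{ThExamples} (2), is familiar for quantum graphs \cite{KS}.

\subsection{Basic notation}
We write $\delta_x$ for the indicator function of a vertex $x$, and $\langle f,u\rangle=\sum_xf(x)u(x)$ if $f$ is finitely supported. The symbol $|\cdot|$ denotes the cardinality of a finite set or the length of an interval. Statements in \cite{AIM18} are numbered as in the arXiv version.

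\section{Basic properties of the lattice}

\subsection{Faces, vertices and edges}
We label the hexagonal faces by $f=(k,s)$, where $k\in{\bf Z}$ is the \emph{row} and $s=s(f)\in{\bf Z}+\frac{k+1}2$. The faces adjacent to $(k,s)$ are $(k,s\pm1)$ and $(k\pm1,s\pm\hf)$. Put
$$\kappa_0=k,\qquad\kappa_1=s+k/2,\qquad\kappa_2=s-k/2.$$
The distance between faces, counted in steps between adjacent faces, is
$$d(f,g)=\max_i|\kappa_i(f)-\kappa_i(g)|=\hf\sum_i|\kappa_i(f)-\kappa_i(g)|.$$
A \emph{convex polygon} is a non-empty finite set of faces of the form $\{m_i\leq\kappa_i\leq M_i,\ i=0,1,2\}$. The smallest one containing a finite set $D$ is its \emph{convex hull} $C(D)$, and $C(\emptyset)=\emptyset$. The \emph{perimeter} of $D$ is
$$\pi(D)=\sum_i\big(\max_D\kappa_i-\min_D\kappa_i\big)\geq2\diam D.$$
The defining inequalities give the following property of a convex polygon.

\medskip\noindent
{\bf(P)} \emph{Its non-empty rows are consecutive, and each is an interval. The left ends of two consecutive non-empty rows differ by $\pm\hf$, and so do the right ends.}

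\medskip
In particular, if a polygon contains $(k,s-\hf)$ and $(k,s+\hf)$ and meets the row $k\pm1$, then it contains $(k\pm1,s)$.

For $s\in{\bf Z}+k/2$, the faces $(k,s\pm\hf)$ are separated by a \emph{vertical} edge with upper end $a(k,s)$ and lower end $b(k,s)$. The third face at $a(k,s)$ is $(k+1,s)$, and that at $b(k,s)$ is $(k-1,s)$. The \emph{oblique} edge from $b(k,s)$ to $a(k-1,s\pm\hf)$ separates $(k-1,s)$ from $(k,s\pm\hf)$. Define the \emph{height} by
$$h(a(k,s))=2k+1,\qquad h(b(k,s))=2k.$$
Rotations by multiples of $60^\circ$ about the centre of a face turn $h$ into six heights $h'$, one of which is $-h$ up to a constant. For a non-empty finite set $X$ of vertices, put
$$K(X)=\{x\,;\,h'(x)\leq\max_Xh'\ \text{for all }h'\},\quad
W(X)=\{x\,;\,h'(x)<\max_Xh'\ \text{for all }h'\}.$$
The finite set $K(X)$ contains $X$, $W(X)$ and all neighbours of $W(X)$.

\subsection{Defects}
A \emph{defect} is a finite set $F$ of edges such that the graph $\Gamma_F$, obtained by deleting $F$ and then the isolated vertices, is connected. Let $D(F)$ be the set of faces bounded by an edge of $F$. The convex hull of the defect is $C(D(F))$.

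A \emph{polygonal defect} is given by a finite family $\mathcal P$ of convex polygons, each with at least two faces, at mutual distances at least $2$. The last condition says that they are disjoint as closed subsets of the plane. The set $F$ consists of the edges separating two faces of one polygon. Thus adjacent faces of $D(F)$ belong to the same polygon, and an edge is deleted exactly when both its faces are in $D(F)$. A vertex has degree $3$, $2$ or $0$ according as at most one, two or three of its faces are in $D(F)$. A polygon of diameter $1$ removes one edge (a broken bond) or one vertex (a vacancy).

The Hamiltonian of \cite{AIM18} is $(H_Fu)(x)=-(\deg x)^{-1}\sum_{y\sim x}u(y)$ on $\Gamma_F$. We work with the symmetric matrix $L_F=-\deg\cdot(H_F-\lambda)$, that is,
\begin{equation}\label{L}
(L_Fu)(x)=\sum_{y\sim x\ \text{in }\Gamma_F}\big(u(y)+\lambda u(x)\big).
\end{equation}
Formula (\ref{L}) makes sense for every finite set $F$ of edges. Functions are defined on all vertices of the lattice; $L_F$ has zero rows and columns at the isolated ones. We write $L_0$ for $L_\emptyset$, and $L_i,\Gamma_i,D_i,S_i,\deg_i$ for the objects associated with $F_i$. The function $(L_0-L_F)u$ is supported on the ends of the edges of $F$, and depends only on the values of $u$ there.

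\begin{lemma}\label{UCP}
If $w$ is finitely supported and $\supp L_0w\subset X$, then $\supp w\subset W(X)$. If $L_0w=0$, then $w=0$.
\end{lemma}

Proof. Let $w\neq0$, and let $x$ be the leftmost of the highest vertices in $\supp w$. Let $y$ be its upper neighbour, or the upper left one if there are two. Then $(L_0w)(y)=w(x)\neq0$ and $h(y)=h(x)+1$. The same applies to each $h'$. \qed

\subsection{S-matrix}
Let $\mathcal B^*$ be the space of functions with $\sup_{R>1}R^{-1}\sum_{|x|<R}|u(x)|^2<\infty$, and $\mathcal B_0^*$ the subspace on which these means tend to $0$. We use three facts from \cite[Theorems 5.1, 7.7, 7.11, 7.15]{AIM16}, also stated in \cite[\S2]{AIM18}. Here $\lambda\in(-1,1)\setminus\{0,\pm1/3\}$, and in the last two $\lambda$ is admissible for $F$. The space ${\bf h}_\lambda$ is the $L^2$-space of the Fermi curve.

\medskip\noindent
{\bf(S-1)} \emph{If $u\in\mathcal B_0^*$ and $L_0u$ is finitely supported, so is $u$.}

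\smallskip\noindent
{\bf(S-2)} \emph{There are operators $\mathcal A_\pm:{\bf h}_\lambda\to\mathcal B^*$, independent of $F$, with the following property. For each $\psi\in{\bf h}_\lambda$ there are a unique $\psi'\in{\bf h}_\lambda$ and a unique $\mathcal B^*$-solution of $L_Fu=0$ on $\Gamma_F$ with $u+\mathcal A_-\psi-\mathcal A_+\psi'\in\mathcal B_0^*$. One has $\psi'=S_F(\lambda)\psi$, and all $\mathcal B^*$-solutions arise in this way.}

\smallskip\noindent
{\bf(S-3)} \emph{The range of the adjoint of the spectral representation $\mathcal F^{(+)}(\lambda)$ consists of $\mathcal B^*$-solutions. If $g$ is finitely supported and $\mathcal F^{(+)}(\lambda)g=0$, then $(H_F-\lambda-i0)^{-1}g\in\mathcal B_0^*$.}

\medskip
By (S-1), eigenfunctions at such energies are finitely supported. The eigenvalues in question are therefore algebraic, and every transcendental $\lambda\in(-1,1)$ is admissible.

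\begin{lemma}\label{Reduction}
Let $\lambda$ be admissible for $F_1$ and $F_2$.

\noindent
(1) If every solution of $L_1u=0$ agrees off a finite set with a solution of $L_2u=0$, then $S_1(\lambda)=S_2(\lambda)$.

\noindent
(2) Suppose $S_1(\lambda)=S_2(\lambda)$. Let $X$ be a finite set containing the ends of all edges of $F_1\cup F_2$. Let $W$ be a finite set such that every finitely supported $w$ with $\supp L_0w\subset X$ is supported in $W$; for example, $W=W(X)$. Then for every $v$ with $L_1v=0$ on $W$, there is a function $w$ supported in $W$ such that
$$L_2(v+w)=L_1v.$$
\end{lemma}

Proof. Assertion (1) follows from (S-2). For (2), let $f$ be supported in $X$ and annihilate all $\mathcal B^*$-solutions of $L_1u=0$. Then $f$ vanishes at isolated vertices, and (S-3) and (S-1), applied to $g=-f/\deg_1$, give a finitely supported $w'$ with $L_1w'=f$. Since $L_0w'$ is supported in $X$, we have $\supp w'\subset W$, and hence $\langle f,v\rangle=\langle w',L_1v\rangle=0$.

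By duality in ${\bf C}^X$, some $\mathcal B^*$-solution $u_1$ of $L_1u_1=0$ equals $v$ on $X$. By (S-2), there is a solution of $L_2u_2=0$ with $w=u_2-u_1\in\mathcal B_0^*$. As $L_0w$ is supported in $X$, (S-1) shows that $w$ is finitely supported, so $\supp w\subset W$. Finally,
$$L_2(v+w)=L_2(v-u_1)=L_1(v-u_1)=L_1v.\qed$$

\section{Defects of arbitrary shape}

\subsection{Probing waves}
For each $k$ there is a solution $e_k$ of $L_0e_k=0$ which vanishes below the height $2k$ and takes the values $1,-1$ alternately at the height $2k$. Indeed, the equations at one height can always be solved for the values at the next. Note that
$$e_k(a(k,s))=-3\lambda\,e_k(b(k,s)).$$

\begin{lemma}\label{Probe}
Let $\lambda\neq0$, and let $F\ne\emptyset$ be a finite set of edges. Let $k$ be the highest row of $D(F)$. Suppose $3\lambda^2\neq1$, or that $F$ contains no vertical edge of the row $k$. Then no solution of $L_Fu=0$ agrees with $e_k$ off a finite set.
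\end{lemma}

Proof. Suppose $u$ is such a solution. The ends of the edges of $F$ have heights at most $2k+1$. By Lemma \ref{UCP}, $u=e_k$ at all heights $\geq2k+1$.

Write $a=a(k,s)$ and $b=b(k,s)$, and compare the equations for $u$ and $e_k$ at $a$. If $ab\in F$, we obtain
$$0=\lambda e_k(a)+e_k(b)=(1-3\lambda^2)e_k(b),$$
which is excluded. So every vertical edge of the row $k$ is present, and the same comparison gives $u(b)=e_k(b)$.

Put $c(s+\hf)=e_k(b(k,s))\,u(a(k-1,s+\hf))$. This sequence is finitely supported. Let $\varepsilon_\pm(s)$ be $0$ if the edge from $b(k,s)$ to $a(k-1,s\pm\hf)$ is in $F$, and $1$ otherwise. The equation at $b(k,s)$ reads
$$\varepsilon_+(s)\,c(s+\hf)-\varepsilon_-(s)\,c(s-\hf)=\lambda\big(2-\varepsilon_+(s)-\varepsilon_-(s)\big).$$
Start from the far left, where $c=0$, and assume $c(s-\hf)\in\{0,\lambda\}$. Then $\varepsilon_+(s)=0$ is impossible, because $\lambda\neq0$. Hence $c(s+\hf)$ equals $c(s-\hf)$ if $\varepsilon_-(s)=1$, and equals $\lambda$ if $\varepsilon_-(s)=0$. Since $D(F)$ meets the row $k$, one of these oblique edges is in $F$. Therefore $c=\lambda$ on the far right, a contradiction. \qed

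\begin{lemma}\label{HullLemma}
Let $\lambda\neq0$ and $3\lambda^2\neq1$, and let $F_1,F_2$ be finite sets of edges. If every solution of $L_2u=0$ agrees off a finite set with a solution of $L_1u=0$, then $C(D_1)\subset C(D_2)$.
\end{lemma}

Proof. Otherwise, after a rotation, the highest row $k$ of $D_1$ lies above $D_2$. The ends of the edges of $F_2$ then have heights less than $2k$, so $L_2e_k=0$. This contradicts Lemma \ref{Probe}. \qed

\begin{theorem}\label{ThHull}
(1) Let $F_1,F_2$ be arbitrary defects, and let $\lambda\neq\pm1/\sqrt3$ be admissible for both. If $S_1(\lambda)=S_2(\lambda)$, then $C(D_1)=C(D_2)$.

\noindent
(2) If $F\neq\emptyset$, then $S_F(\lambda)\neq I$ for every admissible $\lambda$.
\end{theorem}

Proof. Assertion (1) follows from Lemmas \ref{Reduction} and \ref{HullLemma}. For (2), suppose $S_F(\lambda)=I=S_\emptyset(\lambda)$. Then every solution $v$ of $L_0v=0$ agrees off a finite set with a solution for $L_F$. By Lemma \ref{Probe}, $F$ contains a vertical edge $ab$ in the highest row of $D(F)$, where $a$ is the upper end. Comparing the equations at $a$ as before gives $\lambda v(a)+v(b)=0$ for all such $v$. But a suitably rotated probing wave vanishes at exactly one of $a,b$. \qed

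\subsection{Two counterexamples}

\begin{theorem}\label{ThExamples}
(1) There are two defects with different convex hulls for which $\lambda=\pm1/\sqrt3$ are admissible and $S_1(\lambda)=S_2(\lambda)$.

\noindent
(2) There are two defects with non-isomorphic graphs such that $S_1(\lambda)=S_2(\lambda)$ at every energy admissible for both.
\end{theorem}

Proof. (1) Let $3\lambda^2=1$. Let $F_2$ consist of the four edges joining $a(-3,\pm\frac32)$ to $b(-2,\pm2)$ and to $b(-3,\pm\frac32)$, with matching signs. Put $a=a(0,0)$, $b=b(0,0)$, $a_\pm=a(-1,\pm\hf)$ and $F_1=F_2\cup\{ab\}$. The highest rows of $D_1$ and $D_2$ are $0$ and $-2$. Define $w_0$ by
$$w_0=\begin{cases}
1&\text{at }b(-1,\pm\hf)\text{ and }b(-2,0),\\
-1/\lambda&\text{at }a(-2,0),\\
-1&\text{at }b(-2,\pm1),\\
1/\lambda&\text{at }a(-3,\pm\frac32),
\end{cases}$$
and $w_0=0$ elsewhere. Using $3\lambda=1/\lambda$, one checks at these eight vertices and their neighbours that
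\begin{equation}\label{w0}
L_1w_0=L_2w_0=\delta_{a_-}+\delta_{a_+}.
\end{equation}

We first show that $\lambda$ is not an eigenvalue. If $w$ is finitely supported and $L_2w=0$, then by Lemma \ref{UCP} it is supported at the single height $-5$. The equations at that height give $w=0$. If instead $L_1w=0$, then $w(a)=0$ by Lemma \ref{UCP}, and $w(a_-)+w(a_+)=0$ by (\ref{w0}). The equation at $b$ gives $w(b)=0$. Hence $L_2w=0$, and $w=0$.

Now let $L_2u=0$. By (\ref{w0}), $u(a_-)+u(a_+)=0$, so the equation at $b$ gives $u(a)=-3\lambda u(b)$. It follows that
$$L_1u=-(\lambda u(a)+u(b))\delta_a-(\lambda u(b)+u(a))\delta_b=2\lambda u(b)\delta_b.$$
Since $L_1(\delta_b-w_0)=2\lambda\delta_b$, the function $u-u(b)(\delta_b-w_0)$ is a solution for $L_1$. Apply Lemma \ref{Reduction} (1).

(2) Start with one large regular hexagonal hole. Restore a descending path from a vertex of degree $2$ on its upper side to a vertex $r=b(k,s)$ far from its sides. Then restore the two paths
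$$r,\quad a(k-1,s\pm\hf),\quad b(k-1,s\pm\hf).$$
In $\Gamma_1$, join their ends to the single vertex $a(k-2,s)$. In $\Gamma_2$, join them to $a(k-2,s\pm1)$ respectively. Only $\Gamma_2$ has vertices of degree $1$.

Exchanging the two paths is an automorphism of $\Gamma_1$ which fixes all other vertices. Average a solution on $\Gamma_1$ over this automorphism, and copy its value at $a(k-2,s)$ to both $a(k-2,s\pm1)$. The result is a solution on $\Gamma_2$, because the equation at each end vertex is half of the equation at $a(k-2,s)$. Apply Lemma \ref{Reduction} (1). \qed

\section{Determination of polygons}

We consider polygonal defects satisfying

\medskip\noindent
{\bf(A)} \ $d(P,P')\geq\diam P+\diam P'$ \emph{for all distinct} $P,P'\in\mathcal P$.

\medskip
Throughout this section $\mathcal P_1\neq\mathcal P_2$ are two such families. We shall distinguish them by counting walks. The first difference between the counts is a bilinear form, and we show that the space on which it would have to vanish is too large.

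\subsection{The first difference}
Fix a height $2M$ above all edges of $F_1\cup F_2$. For vertices $z,z'$ of this height, put
$$\omega^i_n(z,z')=\sum_{z=x_0\sim\cdots\sim x_n=z'}\ \prod_{j=0}^n\frac1{\deg_ix_j},$$
where the sum is over walks in $\Gamma_i$.

Let $k$ be the least integer such that $F_1$ and $F_2$ contain the same edges among those with both ends at heights $\geq2k$. These are the edges separating two faces in rows $\geq k$. Intersect each polygon of $\mathcal P_i$ with the rows $\geq k$, and let $\mathcal C$ be the family of those intersections which have at least two faces. By the choice of $k$, it does not depend on $i$. Its members are convex polygons contained in $D_1\cap D_2$, and they satisfy (A).

A polygon of $\mathcal P_1\cup\mathcal P_2$ is called \emph{new} if it has at most one face in rows $\geq k$. By (A),
\begin{equation}\label{new}
d(P,Q)\geq\diam Q+1\qquad(P\text{ new},\ Q\in\mathcal C).
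\end{equation}

A \emph{site} is a vertex $x=b(k,s)$ whose vertical edge is present; this is the same in both graphs. The faces $(k,s\pm\hf)$ are its \emph{sides}. For $z$ of height $2M$, let $u_z(x)$ be the sum of $\prod_{v\in\gamma}(\deg_1v)^{-1}$ over the strictly descending paths $\gamma$ from $z$ to $x$ in $\Gamma_1$. Let $\mathcal R$ be the real span of the functions $u_z$ on the set of sites.

Put $m=2M-2k$. Walks staying above the height $2k$ contribute equally to $\omega^1_n$ and $\omega^2_n$. Every other walk of length $2m$ descends to a site and returns by an ascending path. Hence
\begin{equation}\label{first}
(\omega^1_{2m}-\omega^2_{2m})(z,z')=\sum_{\text{sites }x}(\deg_1x)^2\Big(\frac1{\deg_1x}-\frac1{\deg_2x}\Big)u_z(x)u_{z'}(x).
\end{equation}
If every site has the same degree in both graphs, then walks staying at heights $\geq2k$ also contribute equally. In that case
\begin{equation}\label{second}
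(\omega^1_{2m+2}-\omega^2_{2m+2})(z,z')=\sum_{h(y)=2k-1}\Big(\frac{\ell^1_y(u_z)\ell^1_y(u_{z'})}{\deg_1y}-\frac{\ell^2_y(u_z)\ell^2_y(u_{z'})}{\deg_2y}\Big).
\end{equation}
Here $\ell^i_y(u)$ is the sum of $u$ over the sites joined to $y$ in $\Gamma_i$, and a term is omitted if there is no such site.

\subsection{Disjoint descending paths}
A real function $\phi$ on the faces is called \emph{monotone} if $0\leq\phi(g)-\phi(f)\leq1$ whenever $f,g$ are adjacent and $s(f)<s(g)$. The functions $\kappa_1$, $\kappa_2$ and $\frac23s$ are monotone. Maxima and minima of monotone functions are monotone. For a site $x=b(k,s)$, let $I_x$ be the open interval from $\phi(k,s-\hf)$ to $\phi(k,s+\hf)$. These intervals are disjoint and have lengths at most $1$.

\begin{lemma}\label{Flow}
There is a monotone $\phi$, constant on each $Q\in\mathcal C$, with the following properties.

\noindent
(1) $\phi=\frac23s$ on every face within distance $1$ of a new polygon.

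\noindent
(2) $|I_x|\geq\frac23$ if a side of the site $x$ belongs to some $Q\in\mathcal C$.

\noindent
Moreover, let $f'$ be a face of a new polygon in the row $k$, and $f$ its left neighbour in that row. Then there is a monotone function, constant on each $Q\in\mathcal C$, which satisfies (1) except at $f$, where its value is less than $\frac23s(f)$.
\end{lemma}

Proof. Put
$$c(f,g)=\max\{0,\ \kappa_1(g)-\kappa_1(f),\ \kappa_2(g)-\kappa_2(f)\}.$$
The three numbers in braces have sum $2(s(g)-s(f))$, and the difference of their maximum and minimum is $d(f,g)$. Therefore
\begin{equation}\label{cost}
c(f,g)\geq\tfrac23\big(s(g)-s(f)\big)+\tfrac13d(f,g).
\end{equation}

Let $Q\in\mathcal C$ and $\delta=\diam Q$. Let $[l,r]$ be the range of $s$ on the lowest row of $Q$, and $s_Q=(l+r)/2$. If $g\in Q$ lies $j$ rows higher, then $s(g)-r\leq j/2$ by (P), and $s(g)-l+j/2\leq\delta$. Adding these, and arguing symmetrically, we obtain
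\begin{equation}\label{centre}
|s(g)-s_Q|\leq\delta/2\qquad(g\in Q).
\end{equation}
Write $c(f,Q)$ and $c(Q,f)$ for the minima over $Q$, and define the monotone functions
$$\phi_Q^-(f)=\tfrac23s_Q-c(f,Q),\qquad\phi_Q^+(f)=\tfrac23s_Q+c(Q,f).$$
Both equal $\frac23s_Q$ on $Q$. By (\ref{cost}) and (\ref{centre}),
\begin{equation}\label{outside}
\phi_Q^-\leq\tfrac23s\leq\phi_Q^+\quad\text{outside }Z_Q:=\{f\,;\,d(f,Q)<\delta\}.
\end{equation}

Let $\phi$ be the median of $\phi_Q^-$, $\frac23s$, $\phi_Q^+$ on each $Z_Q$, and $\frac23s$ elsewhere. By (A), the sets $Z_Q$ have mutual distances at least $2$. Together with (\ref{outside}), this shows that on any two adjacent faces $\phi$ agrees with a single monotone function. So $\phi$ is monotone, and it is constant on each $Q$. Property (1) follows from (\ref{new}).

In (2), the row $k$ is the lowest row of $Q$. By symmetry, let the sides of $x$ be $f=(k,l-1)$ and $(k,l)$. By (P), $c(f,Q)\geq1$. Hence
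$$\phi(f)\leq\max\{\phi_Q^-(f),\tfrac23(l-1)\}\leq\tfrac23s_Q-\tfrac23=\phi(k,l)-\tfrac23.$$

For the last assertion, we claim that $\phi_Q^-(f)<\frac23s(f)$ for all $Q$. If not, equality holds for some $Q$, by (\ref{outside}). If $c(f,Q)\geq1$, then $c(f',Q)=c(f,Q)-1$. This gives $\phi_Q^-(f')=\frac23s(f)+1>\frac23s(f')$, contrary to (\ref{outside}).

Thus $c(f,Q)=0$ and $s_Q=s(f)$. Choose $g\in Q$ with $c(f,g)=0$. It lies at most $2(s(f)-s(g))\leq\delta$ rows above $f$. So the lowest row of $Q$ is $k+j$ with $0\leq j\leq\delta$. This row contains a face $g'$ with $s(g')=s(f)$ if $j$ is even, and $s(g')=s(f)+\hf$ if $j$ is odd. Then $d(g',f')=\max\{j,1\}\leq\delta$, contrary to (\ref{new}). This proves the claim.

For small $\epsilon>0$, we may therefore lower the function $\frac23s$ by $\epsilon$ at $f$ without losing monotonicity or (\ref{outside}). Repeat the construction with this function. \qed

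\medskip
A \emph{terminal} is a set $T$ consisting of one site or of two consecutive sites. Put $\ell_T(u)=\sum_{x\in T}u(x)$. For a finite set $J$ of terminals, let
$$\mathcal R_J=\{(\ell_T(u))_{T\in J}\,;\,u\in\mathcal R\}\subset{\bf R}^J.$$

\begin{lemma}\label{Rank}
Let $\phi$ be monotone and constant on each $Q\in\mathcal C$. Suppose that $I_T\subset\bigcup_{x\in T}\overline{I_x}$, $T\in J$, are disjoint open intervals of lengths at most $1$. Then
$$\dim\mathcal R_J\geq\sum_{T\in J}|I_T|.$$
\end{lemma}

Proof. Suppose $t\in I_x$ is not a value of $\phi$. Mark the edges which separate a face with $\phi<t$ from a face with $\phi>t$. At each vertex, monotonicity implies that either no edge is marked, or the vertical edge and exactly one oblique edge are marked. Following marked edges upwards from $x$, we obtain a strictly descending path from the height $2M$ to $x$. It uses no deleted edge, since $\phi$ is constant on the members of $\mathcal C$.

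The values of $\phi$ at the three faces of a vertex lie in an interval of length $1$. Hence levels which differ by at least $1$ give vertex-disjoint paths.

By averaging over $\theta\in[0,1)$, we can choose $\theta$ so that $\theta+{\bf Z}$ contains no value of $\phi$ and has $n\geq\sum|I_T|$ points in $\bigcup I_T$. No $I_T$ contains two of them. We obtain $n$ disjoint descending paths, from vertices $z_1,\dots,z_n$ to sites in distinct terminals $T_1,\dots,T_n$, listed from left to right.

Draw a sink for each $T_j$ below the row $k$ and join it to the sites of $T_j$. The descending network is then planar and acyclic, with sources on its upper side and sinks on its lower side. For such a network, the Lindstr\"om--Gessel--Viennot lemma \cite{Li}, \cite{GV} expresses $\det(\ell_{T_j}(u_{z_i}))$ as the sum of the weights of all families of disjoint paths joining the $i$-th source to the $i$-th sink for every $i$. The weights are positive and one family exists, so the determinant is not zero. \qed

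\subsection{Comparison of the walks}

\begin{lemma}\label{Walks}
There are $n,z,z'$ with $\omega^1_n(z,z')\neq\omega^2_n(z,z')$.
\end{lemma}

Proof. We use the fact that a subspace of ${\bf R}^J$ on which a symmetric form of rank $r$ vanishes has dimension at most $|J|-r/2$. Take $\phi$ from Lemma \ref{Flow}.

\smallskip
\emph{Case 1. Some site has different degrees in the two graphs.} Let $J$ be the set of these sites, regarded as terminals. Each has a side in a new polygon or in a member of $\mathcal C$, so $|I_x|\geq\frac23$. By Lemma \ref{Rank}, $\dim\mathcal R_J\geq\frac23|J|>\hf|J|$. The form (\ref{first}) is non-degenerate on ${\bf R}^J$, so it does not vanish on $\mathcal R_J$.

\smallskip
\emph{Case 2. Every site has the same degree in the two graphs.} We first compute the quadratic form $B$ defined by (\ref{second}).

Call a site $x=b(k,s)$ \emph{switched} if its oblique edges differ in the two graphs. It then has degree $2$ in both. Up to exchanging the indices,
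$$(k,s-\hf)\in D_1\setminus D_2,\qquad(k,s+\hf)\in D_2\setminus D_1,\qquad(k-1,s)\in D_1\cap D_2.$$
The two polygons containing these faces are new, because the members of $\mathcal C$ lie in $D_1\cap D_2$. By (P), $(k-1,s+1)\notin D_1$ and $(k-1,s-1)\notin D_2$.

The vertices $x_\pm=b(k,s\pm1)$ are sites, since each has a side outside $D_1$ or outside $D_2$. The site $x_+$ has degree $3$ in $\Gamma_1$, and hence in $\Gamma_2$. This forces $(k-1,s+1)\notin D_2$. Arguing likewise for $x_-$, we obtain
\begin{equation}\label{clear}
\deg_ix_\pm=3,\qquad(k-1,s\pm1)\notin D_1\cup D_2.
\end{equation}
Put $u_0=u(x)$ and $u_\pm=u(x_\pm)$. The two vertices $a(k-1,s\pm\hf)$ below $x$ contribute to $B$ the amount
\begin{equation}\label{switch}
\hf u_-^2+\tfrac13(u_0+u_+)^2-\tfrac13(u_-+u_0)^2-\hf u_+^2=\tfrac16(u_+-u_-)(4u_0-u_+-u_-).
\end{equation}
We take $x_-,x,x_+$ as terminals, each with its own interval. These intervals have length $\frac23$, by Lemma \ref{Flow} (1).

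Next let $y=a(k-1,s)$ be a vertex not below a switched site. It is joined to the same set $T$ of sites in both graphs. Its contribution vanishes unless $T\neq\emptyset$ and its degrees are $2$ and $3$, in which case it is $\pm\frac16\ell_T(u)^2$. The edge at $y$ which is deleted in just one graph does not lead to a site. This leaves two possibilities.

\begin{itemize}
\item[(i)] The edge is vertical. Some polygon contains $(k-1,s\pm\hf)$ but not $(k,s)$. By (P) it does not meet the row $k$, so it is new. The faces $(k,s-1)$, $(k,s)$, $(k,s+1)$ are adjacent to it. Hence $T=\{b(k,s\pm\hf)\}$, and we may take $I_T=(\frac23(s-\hf),\frac23(s+\hf))$.
\item[(ii)] The edge leads to a vertex of height $2k$ which is not a site. Then $(k,s)$ belongs to a member of $\mathcal C$, and $T$ is a single site $x$ having this face as a side. We take $I_T=I_x$, of length at least $\frac23$.
\end{itemize}

Let $J$ be the set of all terminals chosen. Their intervals are disjoint. Indeed, a site of type (ii) has a side in a member of $\mathcal C$, and by (\ref{new}) the other sites chosen do not. A terminal of type (i) contains none of $x_-,x,x_+$ for a switched $x$, by (\ref{clear}). Distinct vertices $y$ give distinct terminals and disjoint intervals. Lemma \ref{Rank} therefore yields
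\begin{equation}\label{lower}
\dim\mathcal R_J\geq\tfrac23|J|.
\end{equation}

Let $\mu$ be the number of switched sites, and $\nu$ the number of terminals of types (i) and (ii). Then $|J|\leq3\mu+\nu$. The $2\mu$ linear factors in (\ref{switch}) are independent: each $u_0$ occurs in only one factor, by (\ref{clear}), and the differences $u_+-u_-$ are independent. So $B$ has rank $2\mu+\nu$ on ${\bf R}^J$. If $B$ vanishes on $\mathcal R_J$, then
\begin{equation}\label{upper}
\dim\mathcal R_J\leq|J|-\mu-\nu/2\leq\tfrac23|J|-\nu/6.
\end{equation}

This contradicts (\ref{lower}) if $\nu>0$. If $\nu=0$ and $\mu>0$, let $x$ be the leftmost switched site, and apply the last assertion of Lemma \ref{Flow} with $f'$ equal to its left side. The interval of $x_-$ becomes longer, and the other intervals are unchanged. Then (\ref{lower}) is strict, and again contradicts (\ref{upper}).

It remains to show that $\mu=0$ implies $\nu>0$. By the minimality of $k$, the sets $F_1,F_2$ differ in an oblique edge between the rows $k$ and $k-1$, or in a vertical edge of the row $k-1$.

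Suppose an oblique edge differs. Since $\mu=0$, its upper end $b(k,s)$ is not a site. Thus $(k,s\pm\hf)$ belong to some $Q\in\mathcal C$ and, say, $(k-1,s)\in D_1\setminus D_2$. Let $(k,l)$ be the left end of $Q$ in the row $k$. By (P), the polygon of $\mathcal P_2$ containing $Q$ does not meet the row $k-1$, while that of $\mathcal P_1$ contains $(k-1,l+\hf)$. Hence $a(k-1,l)$ has degree $3$ in $\Gamma_2$ and smaller degree in $\Gamma_1$. It is joined to the site $b(k,l-\hf)$ in $\Gamma_2$, and so in $\Gamma_1$. Therefore $\nu>0$.

Suppose no such oblique edge differs. Then, say, the vertical edge at $y=a(k-1,s)$ is in $F_1\setminus F_2$. If $(k,s)\in D_1$, both oblique edges at $y$ are in $F_1$ and hence in $F_2$. This would put the vertical edge in $F_2$. So $(k,s)\notin D_1$, and $y$ is of type (i). \qed

\begin{theorem}\label{ThGeneric}
Let $\mathcal P_1,\mathcal P_2$ be polygonal defects satisfying (A). If $S_1(\lambda)=S_2(\lambda)$ for one transcendental $\lambda\in(-1,1)$, then $\mathcal P_1=\mathcal P_2$. More precisely, if $\mathcal P_1\neq\mathcal P_2$, the admissible energies at which the S-matrices coincide form a finite set of algebraic numbers.
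\end{theorem}

Proof. Let $\mathcal P_1\neq\mathcal P_2$, and take $n,z,z'$ from Lemma \ref{Walks}. Let $X$ be the set of ends of the edges of $F_1\cup F_2$. Choose a finite set $\Omega$ containing $K(X)$, $z'$ and all vertices within $n$ steps of $z$. Let $L_i^\Omega$ be the submatrix of $L_i$ indexed by the vertices of $\Gamma_i$ in $\Omega$. Its determinant is a non-zero polynomial in $\lambda$ with integer coefficients.

The entry $G_i(\lambda)=(L_i^\Omega)^{-1}(z',z)$ is a rational function over ${\bf Q}$. By the Neumann series at infinity, its coefficient of $\lambda^{-n-1}$ is $(-1)^n\omega^i_n(z,z')$. Thus $G_1-G_2$ is not identically zero.

Suppose $S_1(\lambda)=S_2(\lambda)$ and neither determinant vanishes at $\lambda$. Extend $v=(L_1^\Omega)^{-1}\delta_z$ by zero. Lemma \ref{Reduction} (2) gives $w$, supported in $W(X)$, with $L_2(v+w)=\delta_z$ on $\Omega$. As $z'\notin W(X)$, we obtain $G_1(\lambda)=G_2(\lambda)$. Hence every energy in question is a zero of $G_1-G_2$ or of one of the two determinants. \qed

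\section{Distant defects at a prescribed energy}

\subsection{The Fermi curve}
Let $\lambda\in(-1,1)\setminus\{0,\pm1/3\}$ and $E=-3\lambda$. For a vertex $x$, let $\kappa_i(x)$ be the value which $\kappa_i$ takes on two of the three faces at $x$. Along each edge exactly one $\kappa_i$ is constant, and we call $i$ the direction of the edge.

For $\alpha\in({\bf C}\setminus\{0\})^3$, define the plane wave $e_\alpha$ as follows. Put $e_\alpha(a(0,0))=1$, and $e_\alpha(b)=\alpha_ie_\alpha(a)$ for each edge of direction $i$ from an $a$-vertex to a $b$-vertex. Then $L_0e_\alpha=0$ if and only if $\sum\alpha_i=\sum\alpha_i^{-1}=E$. Write $\alpha_i=Ez_i/\sigma_1$, where $\sigma_j$ are the elementary symmetric functions of $z_0,z_1,z_2$. The projective closure of this set is the cubic
$$\mathcal M:\quad\sigma_1\sigma_2=E^2\sigma_3.$$

Each line $z_i=0$ meets $\mathcal M$ in three distinct points, which are therefore smooth. At a singular point with $\sigma_3\neq0$, differentiation gives $z_0^2=z_1^2=z_2^2$, and hence $E^2\in\{1,9\}$. So $\mathcal M$ is a smooth curve of genus one.

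Let $O_i$ be the $i$-th coordinate point, and $O_i'$ the point $z_i=\sigma_1=0$. For $\{i,j,l\}=\{0,1,2\}$, the divisor of $\alpha_i$ is $O_j+O_l-O_j'-O_l'$. Consequently $e_\alpha(x)$, as a function on $\mathcal M$, has no other zeros or poles than these six points, and
\begin{equation}\label{orders}
\ord_{O_i}e_\alpha(x)=-\ord_{O_i'}e_\alpha(x)=\pm\kappa_i(x)+\text{const},
\end{equation}
where the sign and the constant depend only on $i$. For finitely supported $f$, let $\widetilde f$ be the meromorphic function $\langle f,e_\alpha\rangle$ on $\mathcal M$.

\begin{lemma}\label{Division}
One has $\widetilde f=0$ if and only if $f=L_0w$ with $w$ finitely supported.
\end{lemma}

Proof. The condition is clearly sufficient. Conversely, since $\lambda\neq0$, we may subtract a function $L_0w$ and assume that $f$ is supported on $a$-vertices. Such functions correspond to Laurent polynomials in $z_1/z_0$ and $z_2/z_0$. If $\widetilde f=0$, this polynomial is a multiple of $\sigma_1\sigma_2/\sigma_3-E^2$, because $\mathcal M$ is smooth. Multiplication by the latter corresponds to the operator $A^2-E^2=L_0(A+E)$, where $A$ is the adjacency matrix. \qed

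\medskip
For a convex polygon $P$, let $X_P$ be the set of vertices with at least two faces in $P$. On $X_P$, each $\kappa_i$ stays within its range on $P$.

\begin{lemma}\label{Wronskian}
Let $n\geq2$ and $\supp f_j\subset X_{P_j}$ for $1\leq j\leq n$. Suppose that $\widetilde f_1,\dots,\widetilde f_n$ are linearly dependent, and that any $n-1$ of them are independent. Then
$$\pi\Big(\bigcup_jP_j\Big)\leq\sum_j\pi(P_j)+3(n-1)(n-2).$$
\end{lemma}

Proof. After scaling, $\sum\widetilde f_j=0$. Take the Wronskian $\mathcal W$ of $n-1$ of these functions with respect to a nowhere vanishing holomorphic vector field on $\mathcal M$. It is not zero, is independent up to sign of the omitted function, and is holomorphic off the six points.

At each of the six points $O$, (\ref{orders}) gives a lower bound $m_j(O)$ for $\ord_O\widetilde f_j$, namely the minimum of the corresponding affine function over $P_j$. These bounds satisfy
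$$\sum_Om_j(O)=-\pi(P_j),\qquad\sum_O\min_jm_j(O)=-\pi\Big(\bigcup_jP_j\Big).$$
Omitting at $O$ a function with the least $m_j(O)$, we get
$$\ord_O\mathcal W\geq\sum_jm_j(O)-\min_jm_j(O)-\binom{n-1}2.$$
Sum over $O$ and use $\sum_O\ord_O\mathcal W\leq0$. \qed

\subsection{Separation of the pieces}
Fix $N\geq1$ and $p>0$, and put $\rho=p+6N^2$. We assume the following about a defect $F$.

\medskip\noindent
{\bf(B)} \emph{The set $D(F)$ is covered by a family $\mathcal P$ of at most $N$ convex polygons, with $P=C(P\cap D(F))$ for each $P\in\mathcal P$. The sum of their perimeters is at most $p$, and their mutual distances exceed $5\rho$.}

\medskip
No assumption is made on the shape of the defect inside the polygons.

\begin{theorem}\label{ThDistant}
Let $F_1,F_2$ satisfy (B), with the same $N,p$ and with families $\mathcal P_1,\mathcal P_2$. Let $\lambda\neq\pm1/\sqrt3$ be admissible for both. If $S_1(\lambda)=S_2(\lambda)$, then $\mathcal P_1=\mathcal P_2$. In particular, if $F_i$ is the polygonal defect given by $\mathcal P_i$, then $F_1=F_2$.
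\end{theorem}

Proof. List the polygons of both families together, and group $P\in\mathcal P_1$ with $P'\in\mathcal P_2$ when $d(P,P')\leq\rho$. Every polygon has diameter at most $p/2$. So each group $G$ has at most one member from each family, and its union has diameter at most $2\rho$. Polygons in different groups are at distance greater than $\rho$. Put
$$X_G=\bigcup_{P\in G}X_P,\qquad W_G=W(X_G),\qquad K_G=K(X_G).$$

The sets $K_G$ are disjoint. Indeed, on $K_G$ each $\kappa_i$ stays within the minimum and maximum of $\kappa_i$ on $\bigcup G$. Hence a face at a vertex of $K_G$ is within distance $\diam(\bigcup G)+1$ of every face of $\bigcup G$. If two groups have members from the same family, a common vertex would put these members within distance $4\rho+2<5\rho$. Otherwise both groups are single polygons, and they would be within distance $p+2<\rho$.

Let $X=\bigcup X_G$ and $W=\bigcup W_G$. We verify the hypothesis of Lemma \ref{Reduction} (2). Let $w$ be finitely supported, with $L_0w=\sum_Pf_P$ and $\supp f_P\subset X_P$. Then $\sum\widetilde f_P=0$. By Lemma \ref{Wronskian}, the polygons of a minimal dependent subfamily of the $\widetilde f_P$ with at least two members have a union of perimeter at most $2p+12N^2=2\rho$. Its diameter is at most $\rho$, so they belong to one group.

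It follows that the spans of the $\widetilde f_P$ over the different groups form a direct sum. Thus $\sum_{P\in G}\widetilde f_P=0$ for each $G$. By Lemmas \ref{Division} and \ref{UCP}, $\sum_{P\in G}f_P=L_0w_G$ with $\supp w_G\subset W_G$, and $w=\sum w_G$. So $\supp w\subset W$, as required.

Now fix $G$. Let $F_i^G$ be the set of edges of $F_i$ with ends in $X_G$, and $L_i^G$ the corresponding operator. Given a solution of $L_1^Gv=0$, let $v'$ equal $v$ on $K_G$ and $0$ elsewhere. Then $L_1v'=0$ on $W$. Lemma \ref{Reduction} (2) gives $w=\sum_{G'}w_{G'}$, with $\supp w_{G'}\subset W_{G'}$, such that
$$L_2w=(L_1-L_2)v'=(L_1^G-L_2^G)v.$$
The right-hand side is supported in $K_G$, and $L_2w_{G'}$ is supported in $K_{G'}$. Hence $L_2^G(v+w_G)=0$.

The same holds with the indices exchanged, so Lemma \ref{HullLemma} gives $C(D(F_1^G))=C(D(F_2^G))$. By (B), every group consists of one polygon from each family, and the two are equal. \qed

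\end{document}
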